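\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\IsogPrimeDeg}{\textup{\textsf{IsogPrimeDeg}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rec}{rec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
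\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Mazur's list of isogeny primes in every odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $d>1$ we construct infinitely many number fields of degree $d$ over which the prime degrees of isogenies of elliptic curves are exactly the twelve that Mazur found over $\Q$. We also obtain uncountably many such fields of infinite degree. Both results come from a stability theorem over totally real fields, which provides cyclic extensions in which none of the curves $X_0(p)$, $p\geq 23$, gains a point. Starting from Banwait's determination of the isogeny primes of $\Q(\sqrt7)$, which assumes GRH, it reaches every degree $d\geq3$ not divisible by $4$. The proof builds on work of Mazur--Rubin, Momose and Banwait--Derickx, and uses the recently established zero-free half-plane for Hecke $L$-functions.
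\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraic extension $K$ of $\Q$. We use the terminology of \cite{Ban}.

\begin{definition}
A prime $p$ is an \textbf{isogeny prime for $K$} if some elliptic curve over $K$ has a $K$-rational isogeny of degree $p$, or equivalently if $X_0(p)(K)$ contains a point other than the two cusps. These primes form the set $\IsogPrimeDeg(K)$.
\end{definition}

The model for all results about this set is the following.

\begin{theorem}[Mazur, Theorem 1 in \cite{Maz78}]
\[ \IsogPrimeDeg(\Q)=\{2,3,5,7,11,13,17,19,37,43,67,163\}. \]
\end{theorem}

Momose \cite{Mom} classified the characters of isogenies of large prime degree over a fixed number field, and David \cite{Dav} made his classification explicit. Larson and Vaintrob \cite{LV} showed under the Generalised Riemann Hypothesis (GRH) that $\IsogPrimeDeg(K)$ is finite for a number field $K$ containing no Hilbert class field of an imaginary quadratic field. To know the set exactly one must also decide, for each $p$ below the bound, whether $X_0(p)$ has a non-cuspidal $K$-point. This was first done for a field other than $\Q$ by Banwait.

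\begin{theorem}[Banwait \cite{Ban}]\label{thm:banwait}
Assume GRH. The fields $\Q(\sqrt7)$ and $\Q(\sqrt{-10})$ have the same isogeny primes as $\Q$, and $\Q(\sqrt5)$ has exactly two more, namely $23$ and $47$.
\end{theorem}

More quadratic fields, and three cubic fields, were treated under GRH in \cite{BD1,BNP}. Each of these determinations is a computation with one field. We know of none in the literature in degree greater than $3$. Our main result supplies infinitely many in each odd degree.

\begin{theorem}\label{thm:main}
Let $d>1$ be odd. There are infinitely many totally real fields $K$ of degree $d$ such that
\[ \IsogPrimeDeg(K)=\{2,3,5,7,11,13,17,19,37,43,67,163\}. \]
They can be chosen so that $X_0(p)(K)=X_0(p)(\Q)$ for every prime $p\geq23$.
\end{theorem}

The fields are built in layers, by means of the next theorem. Note that every prime below $23$ is on Mazur's list.

\begin{theorem}\label{thm:stable}
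Let $F$ be a totally real number field, let $\ell$ be an odd prime not dividing $[F:\Q]$, and let $n>1$ be a power of $\ell$. If $\ell=5$, suppose that $31$ splits completely in $F$. Then there are infinitely many cyclic extensions $K/F$ of degree $n$ such that
\[ X_0(p)(K)=X_0(p)(F)\quad\text{for all primes }p\geq23. \]
In particular $\IsogPrimeDeg(K)=\IsogPrimeDeg(F)$.
\end{theorem}

One may go on adding layers indefinitely, or begin with one of the real fields of Theorem~\ref{thm:banwait}.

\begin{corollary}\label{cor:infinite}
There are uncountably many pairwise non-isomorphic totally real fields $K$ of infinite degree with $\IsogPrimeDeg(K)=\IsogPrimeDeg(\Q)$.
\end{corollary}

\begin{corollary}\label{cor:even}
Assume GRH, and let $d>2$ with $d\equiv2\pmod4$. Infinitely many fields of degree $d$ have the same isogeny primes as $\Q$, and infinitely many have these together with $23$ and $47$ and no others.
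\end{corollary}

GRH enters Corollary~\ref{cor:even} only through Theorem~\ref{thm:banwait}. The analytic input to everything else is Theorem~\ref{thm:zerofree} below, the zero-free half-plane proved in the 2026 preprints \cite{OAI,Liu}.

The result closest to Theorem~\ref{thm:stable} is that of Mazur and Rubin \cite{MR} on Diophantine stability. Given one curve of positive genus, whose Jacobian has all its endomorphisms defined over $F$, they find a set of primes $\ell$ of positive density for which infinitely many cyclic extensions of each $\ell$-power degree add no points. Their primes $\ell$ depend on the curve. We have infinitely many curves, and the number of them that need individual attention grows with the degree, so $\ell$ has to be fixed first.

We therefore begin by removing all large $p$ with a bound that is independent of $K$. For this we combine Momose's treatment of Type 2 characters, the trace of the signature used by Banwait and Derickx \cite{BD2}, and an inert prime as in Najman--Turcas \cite{NT}. The remaining $p$ are treated together, by Mazur and Rubin's method of shrinking Selmer groups with ramified primes. The theorems of Mazur and Ribet on $J_0(p)$ make that method work for every odd $\ell$, including those that ramify in the Hecke field, with the single exception $(p,\ell)=(31,5)$. There we use an Eisenstein descent.

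We do not reach degrees divisible by $4$, and we prove no bound valid for all fields of a given degree. Turcas \cite{Tur} has deduced such a bound, for curves without complex multiplication, from the Bombieri--Lang conjecture, and he reports an announcement by Alp\"oge of proofs of both. These are not used here. A uniform bound leaves undecided the primes below it, and most of our work concerns those primes.

Section~\ref{sec:recap} collects the facts that we need about isogeny characters, and Section~\ref{sec:large} disposes of the large primes. In Section~\ref{sec:quotients} we choose a quotient of $J_0(p)$ for each remaining $p$, and in Section~\ref{sec:selmer} we control its rank over $K$. The results above are proved in Section~\ref{sec:assemble}, apart from the case of $X_0(31)$ with $\ell=5$, which is in Appendix~\ref{app}.

\medskip
\emph{A question.} Is there a quartic field whose isogeny primes are those of $\Q$? By Theorem~\ref{thm:stable}, one totally real example in which $31$ splits completely would give examples in every degree $d\equiv4\pmod 8$.

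\section{Recap on isogeny characters}\label{sec:recap}

Let $E$ be an elliptic curve over a number field $K$, with a $K$-rational subgroup of prime order $p\geq23$. Write $x\in X_0(p)(K)$ for the corresponding point and $\lambda\colon G_K\to\F_p^\times$ for the character of the subgroup. We fix a prime $\fp_0$ of $\overline{\Q}$ above $p$, and normalise the local reciprocity maps to send uniformisers to arithmetic Frobenius elements.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item Let $\fQ\nmid p$ be a prime of $K$. Then $\lambda^{12}$ is unramified at $\fQ$ and
\[ \lambda^{12}(\Frob_\fQ)\equiv\beta_\fQ^{12}\pmod{\fp_0}. \]
Here $\beta_\fQ=\Nm\fQ$ if $x$ reduces to the cusp $\infty$, and $\beta_\fQ=1$ if $x$ reduces to the cusp $0$. Otherwise $\beta_\fQ$ is a Frobenius eigenvalue of an elliptic curve over the residue field of $\fQ$, and its class modulo $\fp_0$ lies in $\F_p$.
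\item Let $\fP\mid p$ have absolute ramification index $e$ and residue field $\F_\fP$. There is an integer $0\leq b_\fP\leq12e$ such that, for every unit $y$ of $K_\fP$,
\[ \lambda^{12}(\rec y)=\Nm_{\F_\fP/\F_p}(\bar y)^{-b_\fP}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a local statement, proved in Propositions 1.4, 1.5 and 1.8 of \cite{Dav}; see also \cite[\S2]{Ban}. We recall the proof of (2) because $p$ may ramify in our fields. The curve becomes semistable over the field $K'$ obtained from $K_\fP$ by adjoining a twelfth root of a uniformiser. Let $\theta$ and $\theta'$ be the fundamental characters of level one of $K_\fP$ and $K'$. By the Tate parametrisation or by \cite{OT}, $\lambda=\theta'^{\,b}$ on the inertia group of $K'$, with $0\leq b\leq12e$. If $\tau$ generates the tame inertia group of $K_\fP$, then $\theta'(\tau^{12})=\theta(\tau)$. So $\lambda^{12}=\theta^b$ on inertia. Finally $\theta(\rec y)$ is the inverse of the norm of $\bar y$.
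\end{proof}

Points that reduce to a single cusp are excluded by the formal immersion method.

\begin{theorem}[Kamienny \cite{Kam}, Merel \cite{Mer}, Parent \cite{Par}]\label{thm:immersion}
Let $r\in\{3,5\}$ and $d\geq1$. If $p$ is large enough in terms of $d$, then no non-cuspidal point of $X_0(p)$ over a field of degree $d$ reduces to the same cusp at all primes above $r$.
\end{theorem}

Indeed, $w_p$ exchanges the cusps, the winding quotient of $J_0(p)$ has finitely many rational points, and for large $p$ the map to it from the $d$th symmetric power of $X_0(p)$ is a formal immersion at $d\cdot\infty$ in characteristic $r$.

The last ingredient takes the place of GRH. It is due to OpenAI \cite{OAI} for Dirichlet characters. The general statement follows from the main theorem of Liu \cite{Liu}, who follows the strategy of Cureton and Thorner.

\begin{theorem}\label{thm:zerofree}
The $L$-function of a Hecke character of finite order over a number field has no zero with real part greater than $7/8$.
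\end{theorem}

\begin{corollary}\label{cor:smallprime}
Let $F$ be a number field and $c>0$. For every large prime $p$, the field $F$ has a prime $\fq$ of odd residue degree and norm less than $p^c$, lying over a prime $q\geq5$ with $\left(\frac{-q}{p}\right)=-1$.
\end{corollary}

\begin{proof}
If $p$ is odd and unramified in $F$, the Hecke character $\eta=\left(\frac{\Nm(\cdot)}{p}\right)$ is non-trivial. Theorem~\ref{thm:zerofree} and the explicit formula give
\[ \sum_{\Nm\fq<X}\eta(\fq)\log\Nm\fq\ll_F X^{7/8}\log^2(pX). \]
Take $X=p^c$ and compare with the prime ideal theorem. We find that $\eta$ takes both signs on primes of degree one with norm in $[5,X)$, and one of the two signs is the required one.
\end{proof}

\begin{remark}
If $[F:\Q]$ is odd, then every rational prime has a factor of odd residue degree in $F$, and the corollary follows from the case $F=\Q$. Thus Theorem~\ref{thm:main} and Corollary~\ref{cor:infinite} use Theorem~\ref{thm:zerofree} only for Dirichlet characters.
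\end{remark}

\section{Ruling out the large primes}\label{sec:large}

We shall have no control over the discriminant, class group or units of our fields $K$. We avoid them by evaluating $\lambda$ only on ideals that come from $F$.

\begin{proposition}\label{prop:large}
Let $F$ be totally real, $n$ odd and $r\in\{3,5\}$. There is a constant $B=B(F,n)$ with the following property. If $K/F$ has degree $n$, and every prime of $F$ above $r$ is inert in $K$, then every isogeny prime for $K$ is at most $B$.
\end{proposition}

\begin{proof}
Keep the notation of Section~\ref{sec:recap}, and suppose that $p$ is large in terms of $F$ and $n$. In particular $p$ is unramified in $F$. For a prime $\fp\mid p$ of $F$ put
\[ a_\fp=\sum_{\fP\mid\fp}b_\fP f(\fP/\fp),\qquad\text{so that }0\leq a_\fp\leq12n. \]
For an embedding $\tau\colon F\to\overline\Q$ put $a_\tau=a_{\tau^{-1}\fp_0}$. By Lemma~\ref{lem:local} and Artin reciprocity,
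\[ \lambda^{12}(\alpha\cO_K)\equiv\prod_\tau\tau(\alpha)^{a_\tau}\pmod{\fp_0} \]
for all $\alpha\in F^\times$ prime to $p$.

Apply this to a fixed set of generators of $\cO_F^\times$. There are finitely many possible tuples $(a_\tau)$, so for large $p$ the resulting congruences are equalities. As $F$ is totally real, Dirichlet's unit theorem forces the $a_\tau$ to have a common value $a$.

Let $h$ be the class number of $F$, and let $\fq\nmid p$ be a prime of $F$. Taking for $\alpha$ the square of a generator of $\fq^h$, we see that
\begin{equation}\label{eq:relation}
\prod_{\fQ\mid\fq}\beta_\fQ^{\,24h\,e(\fQ/\fq)}=(\Nm\fq)^{2ah}
\end{equation}
holds modulo $\fp_0$. The difference of the two sides is an algebraic integer of degree at most $2^n$, whose conjugates have absolute value at most $2(\Nm\fq)^{24hn}$. Hence \eqref{eq:relation} is an equality whenever $\Nm\fq<p^c$, where $c=1/(25hn2^n)$.

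First let $\fq$ lie above $r$, so that $\fQ=\fq\cO_K$ is prime. Then \eqref{eq:relation} gives $|\beta_\fQ|=(\Nm\fq)^{a/12}$. So $a=0$ if $x$ reduces to $0$ at $\fQ$, $a=12n$ if it reduces to $\infty$, and $a=6n$ otherwise. Since $a$ does not depend on $\fq$, the first two cases contradict Theorem~\ref{thm:immersion}. Therefore $a=6n$.

Now take $\fq$ as in Corollary~\ref{cor:smallprime}, with $\Nm\fq=q^{f_0}$, and let $v$ be a valuation of $\overline\Q$ with $v(q)=1$. By \eqref{eq:relation},
\[ \sum_{\fQ\mid\fq}e(\fQ/\fq)\,v(\beta_\fQ)=\frac{f_0n}{2}\notin\Z. \]
If $\Nm\fQ=q^f$, then $v(\beta_\fQ)$ is $f/2$ in the supersingular case, and is $0$ or $f$ in all other cases. So some $\fQ$ is supersingular with $f$ odd. A supersingular elliptic curve over $\F_{q^f}$ with $q\geq5$ and $f$ odd has trace zero, whence $\beta_\fQ^2=-q^f$. But $\beta_\fQ$ reduces to an element of $\F_p$. Thus $-q$ is a square modulo $p$, contrary to the choice of $\fq$.
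\end{proof}

\section{Choosing quotients of $J_0(p)$}\label{sec:quotients}

From now on $F$, $\ell$ and $n$ are as in Theorem~\ref{thm:stable}. We fix $r\in\{3,5\}$ different from $\ell$, and a constant $B\geq31$ as in Proposition~\ref{prop:large}. Let $S$ be the set of primes of $F$ that lie above $\ell$ or above a prime in $[23,B]$.

\begin{definition}
A \textbf{factor of level $p$} is a pair $(A,\fl)$. Here $A$ is a simple quotient of $J_0(p)$ over $\Q$, taken within its isogeny class so that its endomorphism ring is the maximal order $\cO$ of its Hecke field, and $\fl$ is a prime of $\cO$ above $\ell$. We write $\bT$ for the $\fl$-adic Tate module, which is free of rank two over $\cO_\fl$, and put
\[ T=\bT/\fl\bT,\qquad T'=\bT/\fl^s\bT,\qquad s=\lceil 2e(\fl/\ell)/(\ell-1)\rceil. \]
The factor is \textbf{irreducible} if $T$ is an irreducible $G_\Q$-module.
\end{definition}

Dimensions are taken over $\cO/\fl$. Complex conjugation has eigenvalues $1$ and $-1$ on $T$, so an irreducible $T$ is absolutely irreducible. If $T$ is reducible, then $\fl$ contains the image of the Eisenstein ideal \cite[II.14]{Maz77}, and so of $T_2-3$ and $w_p+1$.

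\begin{lemma}\label{lem:choice}
Let $p\geq23$ and $(p,\ell)\neq(31,5)$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There is an irreducible factor of level $p$ with $\dim A\geq2$.
\item[(b)] The curve $X_0^+(p)$ is an elliptic curve, and gives an irreducible factor.
\item[(c)] There are three irreducible factors of level $p$ that are pairwise non-isogenous elliptic curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g^+$ be the genus of $X_0^+(p)$. As $\ell$ is odd, every factor on which $w_p=1$ is irreducible. So (b) holds if $g^+=1$, and (a) or (c) holds if $g^+\geq3$. If $g^+=2$, then $p$ is one of $67$, $73$, $103$, $107$, $167$, $191$ \cite{HH}. For these primes the Jacobian of $X_0^+(p)$ is simple (see the table in the introduction of \cite{Maz77}), so (a) holds.

The primes $p\geq23$ with $g^+=0$ are the seven in Table~\ref{tab}, and for them $J_0(p)$ has no elliptic quotient. If all factors of level $p$ were reducible, the characteristic polynomial $P$ of $T_2$ would be a power of $X-3$ modulo $\ell$. Then $\ell$ would divide both $P(3)$ and $P'(3)$. This leaves $(31,5)$ and $(71,3)$, and in the second case $P$ is divisible by $X^2+1$ modulo $3$.
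\end{proof}

\begin{table}[htp]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $P(X)$ & $P(3)$ & $P'(3)$\\
\hline
$23$ & $X^2+X-1$ & $11$ & $7$\\
$29$ & $X^2+2X-1$ & $14$ & $8$\\
$31$ & $X^2-X-1$ & $5$ & $5$\\
$41$ & $X^3+X^2-5X-1$ & $20$ & $28$\\
$47$ & $X^4-X^3-5X^2+5X-1$ & $23$ & $56$\\
$59$ & $X^5-9X^3+2X^2+16X-8$ & $58$ & $190$\\
$71$ & $(X^3+X^2-4X-3)(X^3-5X+3)$ & $315$ & $897$\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{\label{tab}The characteristic polynomial of $T_2$ on $S_2(\Gamma_0(p))$ when $p\geq23$ and $X_0^+(p)$ has genus zero.}
\end{center}
\end{table}

For each prime $p\in[23,B]$, leaving out $31$ if $\ell=5$, we now fix one alternative in the lemma. In case (a) or (b) we choose the factor named there. In case (c) we choose two of the three curves whose $\ell$-Selmer groups over $F$ have dimensions of the same parity. These are the \textbf{chosen factors}, and $A_p$ denotes the product of those of level $p$.

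The next lemma lets us work at one level without disturbing the others.

\begin{lemma}\label{lem:elements}
Every chosen $T$ is irreducible as a $G_F$-module. For each level $p$ of a chosen factor there are $u_p,z_p\in G_{F(\mu_n)}$ such that:
\begin{enumerate}
\item on each chosen $T'$ of level $p$, the element $u_p$ acts as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis, and $z_p$ acts as $-1$;
\item for each chosen factor of another level, $u_p$ acts trivially on $T$ and $z_p$ acts trivially on $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are no cusp forms of weight $2$ and level $1$. So by Ribet's theorem \cite[Theorem 1.1]{Rib}, an irreducible $T$ of level $p$ is not finite at $p$. Recall also that $J_0(p)$ has toric reduction at $p$.

If $p\neq\ell$, let $u_p$ generate a Sylow pro-$\ell$ subgroup of an inertia group at $p$. It fixes $\mu_n$ and the modules of other levels. On each $\bT$ of level $p$ it is unipotent and non-trivial modulo $\fl$, so it has the stated matrix.

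If $p=\ell$, the modules $T$ of level $p$ are \emph{tr\`es ramifi\'es} at $\ell$, while those of other levels are tame or \emph{peu ramifi\'es} \cite[\S\S2.4, 2.8]{Ser}. By Kummer theory there is an element $u_p$ of wild inertia which moves $\ell^{1/\ell}$, and which fixes $\mu_{\ell^\infty}$ and the $\ell$th roots of all units of $\Z_\ell^{\mathrm{nr}}$. It has the same properties.

In both cases $u_p$ generates a pro-$\ell$ group. As $\ell\nmid[F:\Q]$, it fixes an embedding of $F$. After conjugation we may assume that $u_p\in G_F$.

Let $N$ be the closed normal subgroup of $G_\Q$ generated by $u_p$, and let $U$ be its image in $\SL(T)$ for a chosen $T$ of level $p$. A $U$-stable line would be the unique line fixed by $u_p$, and so would be $G_\Q$-stable. Hence $U$ is absolutely irreducible, and it is generated by elements of order $\ell$. By Dickson's classification, $U$ is isomorphic to $\SL_2(\F_{\ell^m})$ for some $m$, or to $\SL_2(\F_5)$.

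Let $N'$ be the subgroup of $N$ that fixes the Galois closure of $F$. Since $F$ is totally real, $N'$ contains the commutators $[g,\iota]$, where $g\in N$ and $\iota$ is a complex conjugation. Suppose that the image of $N'$ were central in $U$. Then $g\mapsto[g,\iota]$ would define a homomorphism $U\to\{\pm1\}$, necessarily trivial, and $\iota$ would act on $T$ as a scalar, which it does not. The image of $N'$ is therefore a non-central normal subgroup of $U$. So it is $U$ itself, or the quaternion group inside $\SL_2(\F_3)$. In either case it acts irreducibly and contains $-1$, and its Sylow $2$-subgroups are generalised quaternion.

If there are two chosen factors of level $p$, we also need $(-1,-1)$ to lie in the image of $N'$ in $\SL(T_1)\times\SL(T_2)$. Let $P$ be a Sylow $2$-subgroup of this image. If neither projection is injective on $P$, then $P$ contains $(1,-1)$ and $(-1,1)$. If one is injective, then so is the other, because no proper quotient of a generalised quaternion group is generalised quaternion. The involution of $P$ is then $(-1,-1)$.

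Thus some element of $N'$ acts as $-1$ on each chosen $T$ of level $p$. We obtain $z_p$ by raising it to a large power of $\ell$.
\end{proof}

We adapt two terms from \cite{MR}.

\begin{definition}
Let $\fq\notin S$ be a prime of $F$ with $\fq\nmid r$ and $\Nm\fq\equiv1\pmod n$. It is \textbf{silent} if $\Frob_\fq$ has no non-zero fixed vector in any chosen $T$. It is \textbf{critical at level $p$} if $\Frob_\fq$ acts on each chosen $T'$ of level $p$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in some basis, and has no non-zero fixed vector in the chosen $T$ of other levels.
\end{definition}

\begin{corollary}\label{cor:silent}
Let $M/F$ be a finite Galois extension containing $\mu_n$, such that $\Gal(M/F(\mu_n))$ is an $\ell$-group. Every element of this group is a Frobenius element of infinitely many silent primes.
\end{corollary}

\begin{proof}
Lift the element to some $\sigma\in G_{F(\mu_n)}$ that generates a pro-$\ell$ group, and so acts unipotently on every $T$. Let $z$ be $\prod_pz_p$ raised to the power $[M:F(\mu_n)]$. Then $\sigma z$ agrees with $\sigma$ on $M$, and its only eigenvalue on each chosen $T$ is $-1$. Apply the Chebotarev density theorem.
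\end{proof}

\section{Shrinking the Selmer groups}\label{sec:selmer}

Let $(A,\fl)$ be a factor and $v$ a prime of $F$. The Kummer map embeds the $\fl$-adic completion of $A(F_v)$ in $H^1(F_v,\bT)$, with torsion-free cokernel. We call its image in $H^1(F_v,T)$ the \textbf{Kummer condition}. This has dimension $\dim T^{G_v}$ if $v\nmid\ell$, and $\dim T^{G_v}+[F_v:\Q_\ell]$ if $v\mid\ell$, where $G_v$ is a decomposition group at $v$.

Call a surjective character $\chi\colon G_F\to\Z/n\Z$ \textbf{admissible} if it is trivial on $G_v$ for all $v\in S$, and every prime at which it ramifies is totally ramified and is silent or critical. Write $\bar\chi$ for $\chi$ modulo $\ell$. For a factor of level in $[23,B]$, define $\Sel(T,\chi)\subseteq H^1(F,T)$ by the following local conditions:
\begin{itemize}
\item at $v\in S$, the Kummer condition;
\item at a prime $v$ where $\chi$ ramifies, the classes of the homomorphisms $g\mapsto\bar\chi(g)t$ with $t\in T^{G_v}$;
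\item at every other prime, the unramified classes.
\end{itemize}

\begin{proposition}\label{prop:rank}
Let $\chi$ be admissible, and let $K/F$ be the extension it cuts out. Let $(A,\fl)$ be a factor of level in $[23,B]$ such that $(T')^{G_v}\to T^{G_v}$ is surjective wherever $\chi$ ramifies. If
\[ \dim\Sel(T,\chi)\leq\dim T^{G_F}, \]
then $A(K)$ and $A(F)$ have the same rank.
\end{proposition}

\begin{proof}
Let $R$ be the ring of integers of the field generated by $\cO_\fl$ and $\mu_n$, with uniformiser $\pi$ and residue field $k$. For $\zeta\in\mu_n$, let $\bT_\zeta$ be the twist of $\bT\otimes R$ by the character $g\mapsto\zeta^{\chi(g)}$. Put $V=\bT_\zeta[1/\ell]$ and $W=V/\bT_\zeta$. Then $\bT_\zeta/\pi\cong W[\pi]\cong T\otimes k$.

Let $G$ be the Galois group of the maximal extension of $F$ unramified outside $S$, the infinite places and the primes where $\chi$ ramifies. Let $H\subseteq H^1(G,\bT_\zeta)$ consist of the classes whose restriction to each $v\in S$ lies in the $R$-span of the image of the Kummer map. This makes sense because $\chi$ is trivial at these primes. The $R$-module $H$ is finitely generated, and $H^1(G,\bT_\zeta)/H$ is torsion-free. So $H/\pi H$ embeds in $H^1(G,T)\otimes k$, and $H[\pi]\cong T^{G_F}\otimes k$.

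Suppose that the rank grows. Then $\Gal(K/F)$ has a non-trivial eigencharacter on $A(K)\otimes_{\cO}R[1/\ell]$. The Kummer map over $K$ and the inflation-restriction sequence show that $H$ has positive rank for some $\zeta\neq1$. For this $\zeta$,
\[ \dim_kH/\pi H\geq1+\dim T^{G_F}. \]
We get a contradiction by showing that $H/\pi H\subseteq\Sel(T,\chi)\otimes k$.

Only the primes $v$ where $\chi$ ramifies need checking. There inertia acts on $V$ by a non-trivial scalar character, so $H^0(F_v,V)=H^1(F_v,V)=0$. Hence $W^{G_v}$ is finite, and the image of $H^1(F_v,\bT_\zeta)$ in $H^1(F_v,W[\pi])$ is the image of the connecting map
\[ W^{G_v}/\pi W^{G_v}\hookrightarrow H^1(F_v,W[\pi]). \]
Its dimension over $k$ is that of $W^{G_v}[\pi]$, namely $\dim T^{G_v}$.

Given $t\in T^{G_v}$, lift it to an element $\tilde t\in\bT$ that is fixed modulo $\fl^s$, and put $y=\tilde t/(\pi(\zeta-1))\in W$. By the choice of $s$, the element $\pi(\zeta-1)$ divides $\fl^sR$. So for $g\in G_v$,
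\[ gy-y=\frac{\zeta^{\chi(g)}-1}{\zeta-1}\cdot\frac{\tilde t}{\pi}=\bar\chi(g)\,\frac{\tilde t}{\pi}. \]
Thus $\pi y$ is invariant, and its image is the class of $g\mapsto\bar\chi(g)t$. This class is ramified when $t\neq0$. These classes therefore span a space of dimension $\dim T^{G_v}$, which is the whole image.
\end{proof}

The surjectivity hypothesis holds for the chosen factors, by the definition of silent and critical primes. For these factors the Selmer group depends very little on $\chi$. If $v\notin S$ and $T^{G_v}=0$, then $H^1(F_v,T)=0$ by local duality. If $v$ is critical at the level of $T$, then $H^1(F_v,T)$ is a plane, and $T^{G_v}=(\Frob_v-1)T$. An unramified homomorphism $G_v\to T^{G_v}$ is then a coboundary in $T$. So the local condition is the line
\[ L_v=\operatorname{im}\bigl(H^1(F_v,T^{G_v})\to H^1(F_v,T)\bigr), \]
which is independent of $\chi$ and differs from the unramified line.

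For a finite set $Q$ of critical primes, let $\Sel_Q(T)$ be defined by the Kummer condition on $S$, the lines $L_v$ at those $v\in Q$ that are critical at the level of $T$, and the unramified condition elsewhere. We have shown that $\Sel(T,\chi)=\Sel_Q(T)$ when $Q$ is the set of critical primes at which $\chi$ ramifies. We may therefore choose $Q$ first and $\chi$ afterwards.

\begin{proposition}\label{prop:shrink}
There is a finite set $Q$ of critical primes such that $\Sel_Q(T)=0$ for every chosen $T$.
\end{proposition}

\begin{proof}
A prime that is critical at one level does not affect the groups at other levels. So we fix a level $p$, and enlarge $Q$ one prime at a time.

Let $T^*\cong T$ be the Cartier dual of $T$, and $\Sel_Q^*(T)\subseteq H^1(F,T^*)$ the dual Selmer group. In the Greenberg--Wiles formula \cite[Theorem 2.19]{DDT}, the primes above $\ell$ contribute $[F:\Q]$ in total, each real place contributes $-1$, and all other terms vanish. Hence $\dim\Sel_Q(T)=\dim\Sel^*_Q(T)$.

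Suppose first that $T$ is the only chosen module of level $p$, and that $\Sel_Q(T)\neq0$. Take non-zero classes $c\in\Sel_Q(T)$ and $c^*\in\Sel_Q^*(T)$. Let $\Omega/F$ be the field cut out by $\mu_n$ and all the chosen $T'$. The image of $z_p$ is central in $\Gal(\Omega/F)$ and acts as $-1$ on $T$, so $H^1(\Omega/F,T)=0$. Thus $c$ restricts to a non-zero equivariant homomorphism $G_\Omega\to T$. Its image spans $T$, by irreducibility.

Put $\gamma=u_p\prod_{p'\neq p}z_{p'}$. For $g\in G_\Omega$ we have $c(g\gamma)=c(g)+c(\gamma)$. So the set of $g\in G_\Omega$ with $c(g\gamma)\in(\gamma-1)T$ is empty, or is a coset of a subgroup of index at least $\ell\geq3$. The same holds for $c^*$, and two such sets cannot cover $G_\Omega$. By Chebotarev there is a prime $\fq\notin Q$, critical at level $p$, at which both $c$ and $c^*$ are non-zero.

Let $c'\in\Sel_{Q\cup\{\fq\}}(T)$. By reciprocity $c'_\fq$ is orthogonal to $c^*_\fq$, which spans the unramified line of $H^1(F_\fq,T^*)$. So $c'_\fq$ is unramified. As it also lies in $L_\fq$, it is zero. Hence $\Sel_{Q\cup\{\fq\}}(T)$ is the kernel of localisation at $\fq$ on $\Sel_Q(T)$. Since $c_\fq\neq0$, the dimension has dropped by one. We repeat until it is zero.

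Now suppose that there are two chosen modules $T_1,T_2$ of level $p$, and put $s_i=\dim\Sel_Q(T_i)$. They come from elliptic curves, and the Weil pairing makes all the local conditions self-dual. We may then take $c^*=c$, so that there are again at most two classes to consider. The argument above gives one prime $\fq$ which lowers each non-zero $s_i$ by one.

If $s_i=0$, we claim that it becomes $1$. By the Greenberg--Wiles formula, dropping the condition at $\fq$ gives a Selmer group of dimension one. Its generator is ramified at $\fq$, and by reciprocity is isotropic there. The pairing on the plane $H^1(F_\fq,T_i)$ is symmetric and non-degenerate, so its only isotropic lines are the unramified line and $L_\fq$. This proves the claim.

Each step thus replaces $s_i$ by $|s_i-1|$. At the start the $s_i$ are the dimensions of the usual $\ell$-Selmer groups, which have the same parity. After $\max(s_1,s_2)$ steps both are zero.
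\end{proof}

\section{Building the fields}\label{sec:assemble}

It remains to find a character that ramifies at the primes we have selected. One more silent prime is enough to satisfy the reciprocity law.

\begin{lemma}\label{lem:character}
Let $Q$ be a finite set of critical or silent primes, and for each $v\in Q$ let $\chi_v\colon F_v^\times\to\Z/n\Z$ be a character that is surjective on units. For infinitely many silent primes $\fq'$ there is an admissible character $\chi$ such that:
\begin{enumerate}
\item $\chi$ ramifies exactly at $Q\cup\{\fq'\}$, and has component $\chi_v$ at each $v\in Q$;
\item every prime above $r$ is inert in the extension cut out by $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S'$ be a finite set of primes that generates the class group of $F$ and contains $S$, $Q$ and the primes above $r$. For $v\mid r$ let $\chi_v$ be unramified and surjective. For the other $v\in S'\setminus Q$ let $\chi_v=0$. Let $\mathcal U$ be the group of $S'$-units, and put $\kappa=\sum_{v\in S'}\chi_v\colon\mathcal U\to\Z/n\Z$.

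Complex conjugation acts as $-1$ on $\mu_n$, so $H^1(F(\mu_n)/F,\mu_n)=0$. Kummer theory then identifies the Galois group of $M=F(\mu_n,\mathcal U^{1/n})$ over $F(\mu_n)$ with $\operatorname{Hom}(\mathcal U,\mu_n)$. Fix an isomorphism $\mu_n\cong\Z/n\Z$. By Corollary~\ref{cor:silent}, infinitely many silent primes $\fq'\notin S'$ have $-\kappa$ as a Frobenius element.

For such a prime, the $n$th power residue symbol is a surjective character $\cO_{\fq'}^\times\to\Z/n\Z$ equal to $-\kappa$ on $\mathcal U$. Together with the $\chi_v$, it defines a character of
\[ \Bigl(\prod_{v\mid\infty}F_v^\times\times\prod_{v\in S'}F_v^\times\times\prod_{v\notin S'}\cO_v^\times\Bigr)\Big/\,\mathcal U. \]
This is the id\`ele class group of $F$, and class field theory gives $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take $Q$ as in Proposition~\ref{prop:shrink}. If $\ell\neq5$, apply Lemma~\ref{lem:character} with any choice of the $\chi_v$; these exist because $\Nm v\equiv1\pmod n$. If $\ell=5$, apply Proposition~\ref{prop:31} instead, and put $A_{31}=J_0(31)$.

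We obtain, for infinitely many primes $\fq'\notin S$, a cyclic extension $K/F$ of degree $n$ which is totally ramified at $\fq'$ and in which the primes above $r$ are inert. By Proposition~\ref{prop:rank}, $A_p(K)$ and $A_p(F)$ have the same rank for every prime $p\in[23,B]$. By Proposition~\ref{prop:large}, $X_0(p)(K)$ consists of the two rational cusps for every $p>B$. We show that $X_0(p)(K)=X_0(p)(F)$ for $p\in[23,B]$ as well, once finitely many $\fq'$ are discarded.

Let $P\in A_p(K)$ and $\sigma\in\Gal(K/F)$. The point $\sigma P-P$ is torsion, since the ranks agree. It reduces to zero above $\fq'$, since $\sigma$ lies in the inertia group there. If the residue characteristic of $\fq'$ exceeds $[K:\Q]+1$, reduction is injective on torsion, so $\sigma P=P$. Hence $A_p(K)=A_p(F)$.

Let $f\colon X_0(p)\to A_p$ be the map induced by $x\mapsto[x-\infty]$, and let $x\in X_0(p)(K)$. Then $f(x)\in A_p(F)$. In case (b) of Lemma~\ref{lem:choice}, $f$ has degree $2$. So $[F(x):F]$ is at most $2$ and divides $n$, and $x$ is $F$-rational.

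In all other cases $\dim A_p\geq2$. The curve $f(X_0(p))$ generates $A_p$, so it has geometric genus at least $2$. By Faltings' theorem \cite{Fal} it has finitely many $F$-points. Thus $x$ lies in a finite subset of $X_0(p)(\overline F)$ that does not depend on $K$. We may suppose that $\fq'$ is unramified in the fields of definition of all these points. Then $F(x)/F$ is both unramified and totally ramified at $\fq'$, and again $x$ is $F$-rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollaries~\ref{cor:infinite} and~\ref{cor:even}]
A cyclic extension of odd degree of a totally real field is totally real, so Theorem~\ref{thm:stable} can be applied repeatedly with distinct primes $\ell$.

For Theorem~\ref{thm:main}, start from $\Q$ and add one layer for each prime power exactly dividing $d$, beginning with the power of $5$ if there is one. The last layer can be chosen in infinitely many ways.

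For Corollary~\ref{cor:even}, do the same with $d/2$, starting from $\Q(\sqrt7)$ or $\Q(\sqrt5)$, and use Theorem~\ref{thm:banwait}. The prime $31$ splits in both fields, since $7\equiv10^2$ and $5\equiv6^2$ modulo $31$.

For Corollary~\ref{cor:infinite}, take any infinite set of primes $\ell\geq7$. Starting from $\Q$, add one layer of degree $\ell$ for each, and let $K$ be the union. Every point of $X_0(p)(K)$ is defined over a finite layer, so $K$ has the same isogeny primes as $\Q$. The set of primes can be recovered from the degrees of the finite subextensions of $K$, so different sets give non-isomorphic fields.
\end{proof}

\appendix

\section{On $X_0(31)$ when $\ell=5$}\label{app}

Here $\ell=5$, and $31$ splits completely in $F$. The Hecke algebra of $A=J_0(31)$ is the ring of integers of $\Q(\sqrt5)$. Its only prime above $5$ is the Eisenstein ideal $\fl=(\sqrt5)$. For this factor $s=1$, and
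\[ T'=T\cong A[\fl]=\Z/5\Z\oplus\mu_5 \]
is the sum of the cuspidal and Shimura subgroups \cite[II.11]{Maz77}. Frobenius acts trivially on $T$ at every prime where an admissible character ramifies. So Proposition~\ref{prop:rank} applies, but the Selmer group now depends on the local components of the character.

\begin{proposition}\label{prop:31}
Let $Q_0$ be a finite set of critical primes. One can add finitely many silent primes to $Q_0$, and choose local characters $\chi_v$ on the resulting set $Q$, so that infinitely many of the characters $\chi$ of Lemma~\ref{lem:character} satisfy $\dim\Sel(T,\chi)\leq1=\dim T^{G_F}$.
\end{proposition}

We write a class in $H^1(F,T)$ as a pair $(\phi,u)$, with $\phi\in H^1(F,\Z/5\Z)$ and $u\in F^\times/F^{\times5}$, and likewise locally.

\begin{lemma}\label{lem:31}
Let $(\phi,u)$ satisfy the Kummer condition at $v$. If $v\nmid31$, then $\phi$ is unramified and $u$ is represented by a unit. If $v\mid31$ and $\phi=0$, then $u=1$.
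\end{lemma}

\begin{proof}
Away from $31$, the group scheme $A[\fl]$ is $\Z/5\Z\oplus\mu_5$, and Kummer classes come from its flat cohomology over $\cO_v$. This gives the first claim.

At $31$ the variety $A$ has split toric reduction. So $A(F_v)$ is a quotient of the group of points of a split torus, and Kummer classes come from $H^1(F_v,T_0)$, where the line $T_0\subset T$ is the $\fl$-torsion of the torus. The Shimura subgroup injects into the component group \cite[Proposition II.11.9]{Maz77}, so it is not $T_0$. Hence $T_0$ projects isomorphically onto $\Z/5\Z$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:31}]
Let $Q$ be a finite set of critical or silent primes, with a ramified character $\bar\chi_v$ of order $5$ chosen at each $v\in Q$. Let $\Phi_Q$ be the group of those $\phi\in H^1(F,\Z/5\Z)$ that are unramified outside $Q$ and the primes above $31$, and are a multiple of $\bar\chi_v$ at each $v\in Q$. Its dual Selmer group $\Phi_Q^*$ consists of those $u\in F^\times/F^{\times5}$ that are trivial above $31$, orthogonal to $\bar\chi_v$ at each $v\in Q$, and represented by units elsewhere.

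In the Greenberg--Wiles formula the global invariants contribute $1$, each real place contributes $-1$, and each prime above $31$ contributes $1$. Since $31$ splits completely,
\begin{equation}\label{eq:31}
\dim\Phi_Q=\dim\Phi_Q^*+1.
\end{equation}

A prime $\fq$ can always be added to $Q$ without increasing these dimensions. To see this, drop the condition at $\fq$, and let $I$ be the image of the resulting group in the plane $H^1(F_\fq,\Z/5\Z)$. If $I$ is a line, choose $\bar\chi_\fq$ outside it. Otherwise all lines meet $I$ in the same dimension, and any choice will do. In this way we choose characters at the primes of $Q_0$.

If now $\Phi_Q^*\neq0$, take non-zero $\phi\in\Phi_Q$ and $u\in\Phi_Q^*$. Both remain non-zero over $F(\mu_n)$. For $u$ this follows from $H^1(F(\mu_n)/F,\mu_5)=0$. For $\phi$ it holds because $5\nmid[F:\Q]$, so that a quintic subextension of $F(\mu_n)/F$ ramifies above $5$. By Corollary~\ref{cor:silent} there is a silent prime $\fq\notin Q$ at which both classes are non-zero. As in the proof of Proposition~\ref{prop:shrink}, adding $\fq$ lowers the dimension by one.

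By \eqref{eq:31} we arrive at a set $Q$ for which $\Phi_Q^*=0$ and $\Phi_Q$ is spanned by a single character $\phi_0$. Since $F_v^\times/F_v^{\times n}\cong(\Z/n\Z)^2$ for $v\in Q$, each $\bar\chi_v$ lifts to a character $\chi_v$ as in Lemma~\ref{lem:character}.

In the proof of that lemma we may require in addition that $\phi_0(\Frob_{\fq'})\neq0$. Indeed, complex conjugation acts as $-1$ on $\Gal(M/F(\mu_n))$, and trivially on the Galois group of the quintic extension of $F(\mu_n)$ cut out by $\phi_0$. The two extensions are therefore linearly disjoint, and Corollary~\ref{cor:silent} applies to their compositum.

For such a prime $\fq'$, let $(\phi,u)\in\Sel(T,\chi)$. At $\fq'$ the character $\phi$ is a multiple of $\bar\chi$. So it suffices to show that $(\phi,u)$ is trivial whenever $\phi$ vanishes at $\fq'$. In that case $\phi\in\Phi_Q$ by Lemma~\ref{lem:31}, and $\phi=0$ because $\phi_0$ does not vanish at $\fq'$. By Lemma~\ref{lem:31} again, $u$ is trivial above $31$. At $v\in Q$ the class $u$ lies in $\bar\chi_v\otimes\mu_5$, and so is orthogonal to $\bar\chi_v$, as $\bar\chi_v\cup\bar\chi_v=0$.

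Thus $u$ satisfies the conditions defining $\Phi_Q^*$ everywhere except possibly at $\fq'$. By reciprocity it is orthogonal to $\phi_0$ at $\fq'$, where $\phi_0$ is unramified and non-zero. So it is represented by a unit at $\fq'$ too, and $u\in\Phi_Q^*=0$.
\end{proof}

\end{document}
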